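# Odd colourings and unique-maximum colourings of trees: a short proof and the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheilaris, Keszegh and Pálvölgyi proved that the unique-maximum chromatic number (treedepth) of a tree is at most cubic in its odd chromatic number, and hence in its conflict-free chromatic number. We give a short proof by induction on the number of colours, based on a single injection. Adding weights to the same induction gives $\mathrm{UM}(T)\le \mathrm{ODD}(T)^2$. We also show that the exponent $2$ is optimal.

## 1. Introduction

All trees are finite, paths have at least one vertex, and logarithms have base $2$. A colouring of the vertices of a tree $T$ by integers is

- *unique-maximum* if on every path the largest colour occurs exactly once;
- *conflict-free* if on every path some colour occurs exactly once;
- *odd* if on every path some colour occurs an odd number of times.

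Write $\mathrm{UM}(T)$, $\mathrm{CF}(T)$ and $\mathrm{ODD}(T)$ for the least numbers of colours in such colourings. These are also called the treedepth, the linear chromatic number and the parity vertex chromatic number. Clearly
$$\mathrm{ODD}(T)\le \mathrm{CF}(T)\le \mathrm{UM}(T).$$

### Previous results

The main theorem of Cheilaris, Keszegh and Pálvölgyi [1] on trees is the converse bound
$$\mathrm{ODD}(T)\ge \mathrm{UM}(T)^{1/3}-O(1).$$
Their introduction states the result in the form $\mathrm{UM}(T)\le \mathrm{CF}(T)^3$. Their proof has three stages.

1. Starting from the characterisation of UM-critical trees in [6], they show that a tree with large $\mathrm{UM}$ contains a long path or a subdivision of a deep complete binary tree.
2. A Ramsey-type lemma finds, inside such a subdivision, a smaller one whose branch vertices all have the same colour.
3. Parity counts handle the path and the subdivision, and the two outcomes are balanced. In particular, a subdivided complete binary tree with $d$ levels has $\mathrm{ODD}\ge\sqrt d$.

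Later structural results on treedepth [2, 3] can replace the first stage up to constant factors, but leave the other stages and the exponent $3$ in place. Soukup [8] improved $\sqrt d$ to $\sqrt d+\frac14\log d-\frac12$. I know of no earlier subcubic bound on $\mathrm{UM}$ in terms of $\mathrm{ODD}$ for general trees.

For conflict-free colourings more is known. Hilaire, Krnc, Milanič and Raymond [4] proved $\mathrm{UM}(T)\le 3.7\,\mathrm{CF}(T)$. They combine a bound for trees of bounded degree, due to Kun, O'Brien, Pilipczuk and Sullivan [7], with the subcubic subtree theorem of Czerwiński, Nadara and Pilipczuk [2]. We do not improve this linear bound. Theorem 3 below shows that it has no analogue for odd colourings.

### What is new

Our main purpose is a short, self-contained proof of the following statement. It contains both forms of the theorem of [1], with no error term.

**Theorem 1.** *If $T$ is a tree and $k=\mathrm{ODD}(T)$, then*
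$$\mathrm{UM}(T)\le \frac{k^3+2k}{3}\le k^3.$$

The idea is that only few vertices have all $k$ colours below them, and that deleting these vertices leaves trees with fewer colours. The proof uses no critical trees, no dichotomy between paths and binary trees, and no Ramsey-type lemma. It is given in full in Section 2.

Sections 3 and 4 are not needed for Theorem 1. They determine the correct order of growth.

**Theorem 2.** *Every tree $T$ satisfies $\mathrm{UM}(T)\le \mathrm{ODD}(T)^2$.*

**Theorem 3.** *For every $m\ge1$ there is a tree $T$ with $\mathrm{ODD}(T)\le 4m$ and $\mathrm{UM}(T)\ge m^2+1$.*

## 2. The short proof

We use the folklore bound
$$\mathrm{UM}(S)\le \lfloor\log n\rfloor+1\quad\text{for every tree $S$ with $n$ vertices.}\tag{1}$$
To prove it, direct each edge towards a side containing at least half of the vertices, and take a sink. Deleting the sink leaves components with at most $n/2$ vertices. Give the sink the largest colour and recurse.

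Now root $T$ and fix an odd colouring $c$ with colours $1,\dots,k$, where $k=\mathrm{ODD}(T)$. Let $T_v$ be the subtree formed by $v$ and its descendants, and let $x\wedge y$ be the lowest common ancestor of $x$ and $y$.

Let $q(x)$ be the set of colours other than $c(x)$ that occur an odd number of times on the path from the root to $x$. On the vertices of any one colour, $q$ takes at most $2^{k-1}$ values. The following observation is the parity argument of [1].

**Lemma 4.** *If $x\ne y$, and $x$, $y$ and $x\wedge y$ all have colour $i$, then $q(x)\ne q(y)$.*

*Proof.* The path $P$ from $x$ to $y$ consists of $x\wedge y$ and the vertices lying on exactly one of the two root paths. If $q(x)=q(y)$, then every colour other than $i$ occurs an even number of times on $P$. So on one of the paths $P$ and $P-x$, every colour occurs an even number of times. This is impossible in an odd colouring. ∎

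**Proof of Theorem 1.** We prove by induction on $k$ that
$$\mathrm{UM}(T)\le f(k):=\sum_{j=1}^k\bigl(j(j-1)+1\bigr)=\frac{k^3+2k}{3}.$$

Call a vertex $v$ *full* if all $k$ colours occur in $T_v$. The full vertices form a subtree $F$ containing the root. Each component of $T-F$ is a tree $T_u$ with $u$ not full, so it misses a colour. (For $k=1$ there are no such components.)

For each full vertex $v$ and each colour $i$, choose a vertex $v_i\in T_v$ of colour $i$, taking $v_i=v$ when $i=c(v)$. We claim that the map
$$v\longmapsto \bigl(q(v_1),\dots,q(v_k)\bigr)$$
is injective on $F$. Let $u\neq v$ be full, let $z=u\wedge v$, and let $i=c(z)$. If $z\notin\{u,v\}$, then $u_i$ and $v_i$ lie in the subtrees of different children of $z$. Otherwise one of $u_i,v_i$ is $z$, and the other is a proper descendant of $z$. In both cases $u_i\ne v_i$ and $u_i\wedge v_i=z$, so $q(u_i)\ne q(v_i)$ by Lemma 4.

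Hence $|F|\le 2^{k(k-1)}$. By induction, each component of $T-F$ has a unique-maximum colouring with colours in $\{1,\dots,f(k-1)\}$. By (1), $F$ has one with at most $k(k-1)+1$ further, larger colours. Every path either lies in a component of $T-F$ or meets $F$ in a path, so its largest colour occurs exactly once. ∎

## 3. Adding weights: the quadratic bound

The proof above colours every vertex of $F$ higher than all of $T-F$. It is enough to colour each $v\in F$ higher than the components attached to $v$. To exploit this we use the weighted form of (1).

**Lemma 5.** *Let $S$ be a tree with vertex weights $w(v)\ge1$ and total weight $w(S)$. Then $S$ has a unique-maximum colouring $\rho$ such that*
$$\lfloor\log w(v)\rfloor\le\rho(v)\le\lfloor\log w(S)\rfloor\quad\text{for all }v.$$

*Proof.* As in the proof of (1), there is a vertex whose deletion leaves components of weight at most $w(S)/2$. Give it the colour $\lfloor\log w(S)\rfloor$ and recurse. All other vertices receive smaller colours. ∎

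**Proof of Theorem 2.** Keep the root, $c$, $k$ and $q$ from Section 2, and define
$$n_i(v)=\bigl|\{q(x):x\in T_v,\ c(x)=i\}\bigr|,\qquad W(v)=\prod_{i=1}^k\max\{1,n_i(v)\}.$$
Since $W(v)\le 2^{k(k-1)}$, the following claim, applied to the root, gives $\mathrm{UM}(T)\le k+k(k-1)=k^2$.

*Claim. If exactly $s$ colours occur in $T_r$, then $\mathrm{UM}(T_r)\le s+\lfloor\log W(r)\rfloor$.*

We use induction on $s$. Let $F$ be the subtree formed by those $v\in T_r$ for which $T_v$ contains all $s$ colours. (For $s=1$ we have $F=T_r$.) In the sums below, $u$ ranges over the children of $v$. Give each $v\in F$ the weight
$$w(v)=W(v)-\sum_{u\in F}W(u).$$
These weights telescope, so $w(F)=W(r)$.

Fix $v\in F$, and put $i=c(v)$ and $R=W(v)/n_i(v)\ge1$. By Lemma 4, the values of $q$ on vertices of colour $i$ in the subtrees of different children differ from each other and from $q(v)$. Thus
$$n_i(v)\ge 1+\sum_u n_i(u).\tag{2}$$
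Every child $u$ satisfies $n_j(u)\le n_j(v)$ for all $j$, so
$$W(u)\le R\cdot\max\{1,n_i(u)\}.\tag{3}$$
Children in $F$ have $n_i(u)\ge1$. Therefore (2) and (3) give
$$w(v)\ge R\Bigl(n_i(v)-\sum_{u\in F}n_i(u)\Bigr)\ge R\Bigl(1+\sum_{u\notin F}n_i(u)\Bigr).$$
In particular $w(v)\ge1$. By (3) again, $w(v)\ge W(u)$ for every child $u\notin F$.

Apply Lemma 5 to $F$, and give each $v\in F$ the colour $s+\rho(v)$. This colour lies between $1$ and $s+\lfloor\log W(r)\rfloor$.

Each component of $T_r-F$ is a tree $T_u$ with fewer than $s$ colours under $c$, where $u$ is a child of some $v\in F$. By induction, it has a unique-maximum colouring by positive integers that are at most
$$s-1+\lfloor\log W(u)\rfloor\le s-1+\lfloor\log w(v)\rfloor<s+\rho(v).$$

A path that avoids $F$ lies in one component, and so has a unique maximum. A path that meets both $F$ and a component $T_u$ contains the parent of $u$, whose colour exceeds all colours in $T_u$. So a path meeting $F$ attains its maximum only on its subpath in $F$, and there it attains it exactly once. This proves the claim. ∎

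## 4. The exponent 2 is optimal

The construction distinguishes branches by the colours placed along them. Related devices appear in [1] and [5].

**Proof of Theorem 3.** We use the $4m$ colours $a_j,b_j,s_j,t_j$, where $1\le j\le m$. The height of a rooted tree is counted in edges.

To form $H_j$, take a complete binary tree of height $m$. Colour its leaves $t_j$ and its other vertices $s_j$. Then subdivide every edge once. The new vertex on an edge between depths $h-1$ and $h$ gets colour $a_h$ if the edge leads to a left child, and $b_h$ if it leads to a right child.

Let $G_1=H_1$. For $j>1$, obtain $G_j$ from $H_j$ by joining each leaf by an edge to the root of its own copy of $G_{j-1}$. We take $T=G_m$.

*The colouring of $G_j$ is odd.* By induction on $j$, it suffices to consider a path $P$ that meets $H_j$. Then $P\cap H_j$ is a path, so it contains at most two leaves of $H_j$. Within $G_j$, the colours $s_j$ and $t_j$ occur only in $H_j$.

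- If $P$ contains two leaves of $H_j$, then $s_j$ occurs at their lowest common ancestor and equally often on its two sides. So $s_j$ occurs an odd number of times.
- If $P$ contains exactly one leaf of $H_j$, then $t_j$ occurs once.
- If $P$ contains no leaf of $H_j$, then $P\subseteq H_j$. Unless $P$ is a single vertex, there is a least $h$ such that $a_h$ or $b_h$ occurs on $P$. By symmetry, say $a_h$ occurs. Two vertices of $H_j$ coloured $a_h$ have different parents, so the path between them contains a vertex coloured $a_{h-1}$ or $b_{h-1}$. Hence $a_h$ occurs only once on $P$.

Thus $\mathrm{ODD}(T)\le4m$.

*The lower bound.* The tree $T$ is a subdivision of the complete binary tree of height $m^2$. Every subdivision of the complete binary tree of height $h$ has $\mathrm{UM}\ge h+1$, by induction on $h$. Indeed, the largest colour of a unique-maximum colouring occurs only once in the whole tree, so it is absent from one of two disjoint subdivisions of the tree of height $h-1$. Hence $\mathrm{UM}(T)\ge m^2+1$. ∎

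Theorems 2 and 3 together give
$$\lfloor k/4\rfloor^2+1\;\le\;\max\{\mathrm{UM}(T): T\text{ a tree with }\mathrm{ODD}(T)\le k\}\;\le\;k^2 .$$
The construction also shows that the lower bounds of order $\sqrt d$ in [1, 8] for subdivided complete binary trees are tight up to a constant factor.
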